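\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{enumitem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KKK}{\operatorname{K3}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\numberwithin{equation}{section}

\begin{document}
\title[Cohomological faithfulness for hyperk\"ahler $4$-folds]{On the faithfulness of the cohomological representation for compact hyperk\"ahler $4$-folds}
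\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang and Liu that an automorphism of a compact hyperk\"ahler $4$-fold is determined by its action on rational cohomology.
\end{abstract}
\maketitle

\section{Introduction}
All manifolds in this paper are complex, and dimensions are taken over $\CC$.

By a \emph{compact hyperk\"ahler manifold} we mean a simply connected compact K\"ahler manifold $X$ with $H^0(X,\Omega_X^2)=\CC\sigma$, where $\sigma$ is non-degenerate at every point. In dimension $2$ these are the K3 surfaces, and a classical companion to the Torelli theorem says that an automorphism of a K3 surface is determined by its action on cohomology (\cite[Proposition~VIII.11.3]{BHPV}).

An automorphism of $X$ is called \emph{numerically trivial} if it induces the identity on $H^*(X,\QQ)$. Such automorphisms form a group $\Aut_\QQ(X)$, whose triviality has been checked for each of the standard deformation types:
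\begin{itemize}[leftmargin=*]
\item for $\KKK^{[n]}$-type, see \cite{Bea83} and \cite[Theorem~5.1]{Ogu20};
\item for $\Kum_n$-type, see \cite[Theorem~1.3]{Ogu20};
\item for $\OG_6$-type and $\OG_{10}$-type, see \cite{MW17} and the comment in \cite[\S1]{JL23}.
\end{itemize}
In dimension $4$, a recent preprint \cite{FWZ26} shows that $b_2=23$ forces $\KKK^{[2]}$-type, and reports that Baji has announced a classification for $b_2\geq 5$. None of these results is used in our proof.

Our purpose is to give a simpler proof of the following theorem, which makes no assumption on the deformation type.

\begin{thm}[{Jiang--Liu \cite[Theorem~1.1]{JL23}}]\label{main}
For every $4$-dimensional compact hyperk\"ahler manifold $X$, we have $\Aut_\QQ(X)=\{\id\}$.
\end{thm}

Given $g\in\Aut_\QQ(X)$ of prime order, Jiang and Liu construct a crepant partial resolution $W$ of $X/\langle g\rangle$ and compute its Betti numbers. The orbifold Salamon relation of \cite{FM21} then shows that $g$ fixes only tori, so that $W$ is smooth and $\chi_\topo(W)=\chi_\topo(X)=0$. To exclude this case, they produce a line bundle on $W$ with no cohomology, and appeal to the Riemann--Roch formula of \cite{Nie03} and to Guan's list of Betti numbers \cite{Gua01}.

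The proof below stays on $X$ and needs none of these steps. It uses the Lefschetz fixed point formulas, Hirzebruch--Riemann--Roch and basic Hodge theory to obtain two incompatible bounds from a non-trivial $g\in\Aut_\QQ(X)$:
\begin{enumerate}[leftmargin=*]
\item The fixed point formulas show that $g$ fixes a surface $S$ and that $\chi_\topo(X)=0$. Hence $h^{2,1}(X)\geq 12$.
\item Serre duality shows that $H^1(X,\Omega_X^2)$ injects into $H^1(S,\Omega_X^2|_S)$. Taking $g$-invariants gives $h^{2,1}(X)\leq 4$.
\end{enumerate}
The new ingredient is (2). The vanishing of $\chi_\topo(X)$ in (1) was found in \cite[Lemma~5.3]{JL23}. We reach it by extending to arbitrary order part of Camere's computation for symplectic involutions of $4$-folds with $b_2=23$ (\cite[\S5]{Cam12}). Step (2) is similar in spirit to the work of Soldatenkov and Verbitsky \cite{SV15}, who bound $b_2$ in the presence of an absolutely trianalytic torus by a different method.

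Section~\ref{sec: pre} collects the standard facts that we need. Section~\ref{sec: fix} estimates the contributions of the fixed components to the holomorphic Lefschetz formula, and Section~\ref{sec: res} carries out step (2). In Section~\ref{sec: proof} we deduce Theorem~\ref{main} and illustrate the argument on a generalized Kummer $4$-fold.

\section{Preliminaries}\label{sec: pre}
From here on, $X$ is a compact hyperk\"ahler $4$-fold with symplectic form $\sigma$. We write $H^{p,q}(X)=H^q(X,\Omega_X^p)$, and $\chi_\topo$ for the topological Euler characteristic. For a vector bundle $E$ on $X$ and a submanifold $F$, the symbol $E|_F$ always means the restricted bundle $E\otimes\sO_F$.

\subsection{Hodge numbers and Riemann--Roch}
The form $\sigma^2$ trivializes $K_X$. Since $h^{0,1}(X)=0$ and $h^{0,2}(X)=1$, Serre duality and Hodge symmetry give $h^{0,4}(X)=1$ and $h^{0,3}(X)=h^{1,0}(X)=h^{1,4}(X)=0$. Therefore
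\begin{equation}\label{eq: hodge}
\chi(X,\sO_X)=3\qquad\text{and}\qquad \chi(X,\Omega_X^1)\leq h^{1,2}(X)=h^{2,1}(X).
\end{equation}
As $T_X\cong\Omega_X^1$, the odd rational Chern classes of $X$ vanish. So
\[
4-\ch(\Omega_X^1)=c_2-\frac{c_2^2}{12}+\frac{c_4}{6},\qquad \td(X)=1+\frac{c_2}{12}+\td_4(X),
\]
and the Hirzebruch--Riemann--Roch theorem yields
\begin{equation}\label{eq: RR}
4\chi(X,\sO_X)-\chi(X,\Omega_X^1)=\frac16\int_Xc_4=\frac16\chi_\topo(X).
\end{equation}
This is the $4$-dimensional case of Salamon's relation \cite{Sal96}.

\subsection{Fixed point formulas}
Let $g$ be an automorphism of $X$ of finite order. It is linearizable near each fixed point, so the fixed locus $X^g$ is a finite disjoint union of connected compact submanifolds $F$. Along each of them we have
\[
T_X|_F=T_F\oplus N_F,
\]
where $T_F$ is the eigenbundle of $g$ for the eigenvalue $1$, and $N_F$ is the sum of the other eigenbundles. If $g$ acts on a bundle $V$ over $F$ with eigenbundles $V_\lambda$, we put $\ch_g(V)=\sum_\lambda\lambda\ch(V_\lambda)$. On bundles of forms and on $N_F^\vee$, we let $g$ act by pullback. Set
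\[
L(g,\Omega_X^p)=\sum_q(-1)^q\tr\bigl(g^*|_{H^{p,q}(X)}\bigr),\qquad
D_F=\sum_j(-1)^j\ch_g(\wedge^jN_F^\vee).
\]
The holomorphic Lefschetz formula \cite[Theorem~4.6]{AS68}, which holds for an automorphism of finite order of any compact complex manifold, states that
\begin{equation}\label{eq: hol}
L(g,\Omega_X^p)=\sum_F\int_F\frac{\ch_g(\Omega_X^p|_F)\td(F)}{D_F}.
\end{equation}
The topological Lefschetz formula states that
\begin{equation}\label{eq: top}
\sum_i(-1)^i\tr\bigl(g^*|_{H^i(X,\QQ)}\bigr)=\chi_\topo(X^g)=\sum_F\chi_\topo(F).
\end{equation}

\section{Fixed loci of symplectic automorphisms}\label{sec: fix}
We begin with the usual description of the fixed components (cf.\ \cite[Proposition~3]{Cam12} and \cite[Proposition~5.2]{Ogu20}).

\begin{nota}\label{nota}
Let $g\neq\id$ be an automorphism of $X$ of finite order with $g^*\sigma=\sigma$.
\begin{enumerate}[leftmargin=*]
\item For a component $F$ of $X^g$, the form $\sigma$ pairs the $\lambda$-eigenbundle of $T_X|_F$ perfectly with the $\lambda^{-1}$-eigenbundle, and trivially with the others. In particular, it is non-degenerate on $T_F$ and on $N_F$. Hence $F$ is a point or a surface.
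\item If $F=S$ is a surface, then $\sigma$ gives $g$-invariant trivializations
\begin{equation}\label{eq: triv}
K_S\cong\sO_S\qquad\text{and}\qquad\wedge^2N_S^\vee\cong\sO_S.
\end{equation}
Put $q(S)=h^1(S,\sO_S)$. Since $S$ is K\"ahler, Noether's formula gives
\[
2-4q(S)+b_2(S)=\chi_\topo(S)=12\chi(S,\sO_S)=24-12q(S).
\]
Thus $8q(S)\leq 22$, and so
\begin{equation}\label{eq: surface}
q(S)\leq 2\qquad\text{and}\qquad\chi_\topo(S)\geq 0.
\end{equation}
\end{enumerate}
\end{nota}

We apply \eqref{eq: hol} to the combination of bundles appearing in \eqref{eq: RR}. For this combination, the Chern classes of the normal bundles drop out.

\begin{lem}\label{lem: lef}
In the setting of Notation~\ref{nota}, the number $4L(g,\sO_X)-L(g,\Omega_X^1)$ is real, and
\[
4L(g,\sO_X)-L(g,\Omega_X^1)\geq\frac13\chi_\topo(X^g).
\]
\end{lem}

\begin{proof}
By \eqref{eq: hol}, the left-hand side equals $\sum_F\nu(F)$, where
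\[
\nu(F)=\int_F\frac{4-\ch_g(\Omega_X^1|_F)}{D_F}\,\td(F).
\]
We show that $\nu(F)\geq\frac13\chi_\topo(F)$ for each $F$. For a root of unity $\lambda\neq1$, put
\[
a_\lambda=(1-\lambda)(1-\lambda^{-1})=2-\lambda-\lambda^{-1}\in(0,4].
\]

If $F$ is a point, then $g$ has eigenvalues $\lambda,\lambda^{-1},\mu,\mu^{-1}$ on $\Omega_X^1|_F$, with $\lambda,\mu\neq1$. Hence
\begin{equation}\label{eq: point}
\nu(F)=\frac{a_\lambda+a_\mu}{a_\lambda a_\mu}=\frac1{a_\lambda}+\frac1{a_\mu}\geq\frac12>\frac13\chi_\topo(F).
\end{equation}

If $F=S$ is a surface, then $g$ has eigenvalues $\lambda,\lambda^{-1}$ on $N_S^\vee$, with $\lambda\neq1$. By \eqref{eq: triv}, we have $\ch(\Omega_S^1)=2-c_2(S)$ and $D_S=2-\ch_g(N_S^\vee)$. As $\Omega_X^1|_S=\Omega_S^1\oplus N_S^\vee$, it follows that
\[
4-\ch_g(\Omega_X^1|_S)=c_2(S)+D_S.
\]
The class $c_2(S)$ has top degree, and the degree $0$ term of $D_S$ is $a_\lambda$. Therefore
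\[
\nu(S)=\int_S\left(\frac{c_2(S)}{D_S}+1\right)\td(S)
=\left(\frac1{a_\lambda}+\frac1{12}\right)\chi_\topo(S)\geq\frac13\chi_\topo(S),
\]
where the inequality uses \eqref{eq: surface}.
\end{proof}

\section{Restriction of cohomology classes to a symplectic surface}\label{sec: res}
In this section we show that a fixed surface leaves little room for invariant classes in $H^{2,1}(X)$. The point is to restrict these classes with coefficients in the rank $6$ bundle $\Omega_X^2|_S$, without projecting to $\Omega_S^2$.

\begin{lem}\label{lem: inj}
Let $S\subset X$ be a smooth compact surface such that the pullback $\sigma_S\in H^0(S,\Omega_S^2)$ of $\sigma$ is non-zero. Then the restriction map
\[
r\colon H^1(X,\Omega_X^2)\rightarrow H^1(S,\Omega_X^2|_S)
\]
is injective.
\end{lem}

\begin{proof}
The space $H^2(X,\sO_X)$ is spanned by $\bar\sigma$, whose restriction $\overline{\sigma_S}\in H^2(S,\sO_S)$ is non-zero by Hodge theory on $S$. Since $K_X\cong\sO_X$, the restriction map
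\[
r'\colon H^2(X,K_X)\rightarrow H^2(S,K_X|_S)
\]
is thus injective.

Let $\alpha\in\ker r$. Restriction commutes with the cup products induced by the wedge product $\Omega_X^2\otimes\Omega_X^2\to K_X$. So for every $\beta\in H^{2,1}(X)$ we have $r'(\alpha\cup\beta)=r(\alpha)\cup r(\beta)=0$, and hence
\begin{equation}\label{eq: cup}
\alpha\cup H^{2,1}(X)=0.
\end{equation}

As $\sigma$ is non-degenerate, the map $\sigma\wedge-\colon\Omega_X^1\to\Omega_X^3$ is an isomorphism of vector bundles (an elementary case of Fujiki's symplectic Lefschetz isomorphisms \cite{Fuj87}). This gives $H^{3,2}(X)=H^{1,2}(X)\cup\sigma$, and by complex conjugation
\[
H^{2,3}(X)=H^{2,1}(X)\cup\bar\sigma.
\]
Now \eqref{eq: cup} implies that $\alpha\cup H^{2,3}(X)=0$. By Serre duality, the pairing $H^{2,1}(X)\times H^{2,3}(X)\to H^{4,4}(X)$ is perfect, so $\alpha=0$.
\end{proof}

\begin{prop}\label{prop: bound}
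In the setting of Notation~\ref{nota}, suppose that some component $S$ of $X^g$ is a surface. Then the $g$-invariant subspace of $H^{2,1}(X)$ has dimension at most $4$.
\end{prop}

\begin{proof}
Since $g$ fixes $S$ pointwise, it acts on $\Omega_X^2|_S$ as a bundle automorphism. The map $r$ is $g$-equivariant, and it is injective by Lemma~\ref{lem: inj}, because $\sigma_S$ is non-degenerate. Consider the $g$-equivariant decomposition
\[
\Omega_X^2|_S=K_S\oplus(\Omega_S^1\otimes N_S^\vee)\oplus\wedge^2N_S^\vee.
\]
The endomorphism $g^*-\id$ is invertible on the middle summand, hence also on its cohomology, which therefore has no non-zero invariants. The other two summands are trivial line bundles by \eqref{eq: triv}. So $r$ embeds the invariant subspace of $H^{2,1}(X)$ into $H^1(S,\sO_S)^{\oplus2}$, which has dimension $2q(S)\leq4$ by \eqref{eq: surface}.
\end{proof}

\section{Faithfulness of the cohomological representation}\label{sec: proof}

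\begin{proof}[Proof of Theorem~\ref{main}]
The automorphisms of a compact K\"ahler manifold that fix a given K\"ahler class form a Lie group with finitely many connected components (\cite{Fuj78, Lie78}). For $X$, its Lie algebra is $H^0(X,T_X)\cong H^0(X,\Omega_X^1)=0$. Hence $\Aut_\QQ(X)$ is finite.

Assume that $\id\neq g\in\Aut_\QQ(X)$. Then $g$ has finite order and acts trivially on every $H^{p,q}(X)$. In particular, Notation~\ref{nota} applies, and $L(g,\Omega_X^p)=\chi(X,\Omega_X^p)$ for all $p$. By \eqref{eq: top} and \eqref{eq: surface},
\[
\chi_\topo(X)=\chi_\topo(X^g)=\sum_F\chi_\topo(F)
\]
is a sum of non-negative terms. On the other hand, \eqref{eq: RR} and Lemma~\ref{lem: lef} give
\[
\frac16\chi_\topo(X)\geq\frac13\chi_\topo(X).
\]
So $\chi_\topo(X)=0$, and $\chi_\topo(F)=0$ for every $F$. In particular, no component of $X^g$ is a point. But $X^g$ is non-empty by \eqref{eq: hol}, because $L(g,\sO_X)=3\neq0$. Thus $X^g$ contains a surface, and Proposition~\ref{prop: bound} shows that $h^{2,1}(X)\leq4$.

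However, since $\chi_\topo(X)=0$, it follows from \eqref{eq: hodge} and \eqref{eq: RR} that
\[
h^{2,1}(X)\geq\chi(X,\Omega_X^1)=4\chi(X,\sO_X)=12,
\]
a contradiction.
\end{proof}

We close with a known example, which shows where the action on $H^4(X,\QQ)$ is needed.

\begin{exmp}
Let $X=K_2(T)$ be the generalized Kummer $4$-fold of a $2$-dimensional complex torus $T$, and let $g$ be induced by the translation by a point of order $3$. Then $g$ acts trivially on $H^2(X,\QQ)$ and $H^3(X,\QQ)$ (see for example \cite{FF26}), hence on the cohomology of $\sO_X$ and of $\Omega_X^1$. Moreover, $\chi_\topo(X)=108$ and $X^g$ consists of $27$ points (\cite[\S3]{Ogu20}). Computing $4L(g,\sO_X)-L(g,\Omega_X^1)$ by \eqref{eq: RR} and by \eqref{eq: point} gives the two sides of the equality
\[
\frac{108}{6}=27\cdot\left(\frac13+\frac13\right).
\]
The step of the proof that fails for this $g$ is the equality $\chi_\topo(X)=\chi_\topo(X^g)$.
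\end{exmp}

\begin{thebibliography}{BHPV04}

\bibitem[AS68]{AS68} M.~F.~Atiyah, I.~M.~Singer, {\it The index of elliptic operators: III}, Ann. of Math. (2) 87 (1968), 546--604.

\bibitem[BHPV04]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, {\it Compact complex surfaces}, 2nd ed., Ergeb. Math. Grenzgeb. (3), Vol.~4, Springer, 2004.

\bibitem[Bea83]{Bea83} A.~Beauville, {\it Some remarks on K\"ahler manifolds with $c_1=0$}, in: Classification of algebraic and analytic manifolds (Katata, 1982), Progr. Math. 39, Birkh\"auser, 1983, 1--26.

\bibitem[Cam12]{Cam12} C.~Camere, {\it Symplectic involutions of holomorphic symplectic four-folds}, Bull. Lond. Math. Soc. 44 (2012), 687--702; arXiv:1010.2607.

\bibitem[FF26]{FF26} S.~Floccari, L.~Fu, {\it On the Hodge conjecture for hyper-K\"ahler varieties of generalized Kummer type of dimension divisible by four}, arXiv:2610.31740.

\bibitem[FWZ26]{FWZ26} J.~Fu, S.~Wang, Z.~Zheng, {\it Hyperk\"ahler fourfolds with $b_2=23$ are of $K3^{[2]}$ type}, arXiv:2612.04197.

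\bibitem[FM21]{FM21} L.~Fu, G.~Menet, {\it On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four}, Math. Z. 299 (2021), 203--231.

\bibitem[Fuj78]{Fuj78} A.~Fujiki, {\it On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978), 225--258.

\bibitem[Fuj87]{Fuj87} A.~Fujiki, {\it On the de Rham cohomology group of a compact K\"ahler symplectic manifold}, in: Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. 10, North-Holland, 1987, 105--165.

\bibitem[Gua01]{Gua01} D.~Guan, {\it On the Betti numbers of irreducible compact hyperk\"ahler manifolds of complex dimension four}, Math. Res. Lett. 8 (2001), 663--669.

\bibitem[JL23]{JL23} C.~Jiang, W.~Liu, {\it On numerically trivial automorphisms of compact hyperk\"ahler manifolds of dimension $4$}, arXiv:2308.03394.

\bibitem[Lie78]{Lie78} D.~Lieberman, {\it Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, in: Fonctions de plusieurs variables complexes III, Lecture Notes in Math. 670, Springer, 1978, 140--186.

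\bibitem[MW17]{MW17} G.~Mongardi, M.~Wandel, {\it Automorphisms of O'Grady's manifolds acting trivially on cohomology}, Algebr. Geom. 4 (2017), 104--119.

\bibitem[Nie03]{Nie03} M.~A.~Nieper, {\it Hirzebruch--Riemann--Roch formulae on irreducible symplectic K\"ahler manifolds}, J. Algebraic Geom. 12 (2003), 715--739.

\bibitem[Ogu20]{Ogu20} K.~Oguiso, {\it No cohomologically trivial nontrivial automorphism of generalized Kummer manifolds}, Nagoya Math. J. 239 (2020), 110--122.

\bibitem[Sal96]{Sal96} S.~Salamon, {\it On the cohomology of K\"ahler and hyperk\"ahler manifolds}, Topology 35 (1996), 137--155.

\bibitem[SV15]{SV15} A.~Soldatenkov, M.~Verbitsky, {\it $k$-symplectic structures and absolutely trianalytic subvarieties in hyperk\"ahler manifolds}, J. Geom. Phys. 92 (2015), 147--156; arXiv:1409.1100.

\end{thebibliography}
\end{document}
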